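\documentclass[pra,aps,onecolumn]{revtex4}
\usepackage{amsmath}
\newcommand{\e}{\epsilon}
\newcommand{\jb}{\bar\jmath}
\newcommand{\Bo}{{\rm Bo}}

\begin{document}

\title{Unstable Bogoliubov spectrum and Rayleigh-Taylor thresholds of a core-shell Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The symmetry breaking modes of a circular or spherical interface in a trapped two-component Bose-Einstein condensate are determined from the Bogoliubov-de Gennes equations in the limit of large atom numbers. We prove that each angular momentum below a cutoff has exactly one unstable mode and that this mode grows without oscillating. Its growth rate is obtained with a relative error that vanishes uniformly in the angular momentum. The cutoff is given in closed form. It contains a force, due to the gradient of the interfacial tension, that is missing from the existing dispersion relations and changes the capillary shifts of the thresholds at leading order.
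\end{abstract}

\maketitle

\section{Introduction}

The Rayleigh-Taylor instability (RTI) occurs when an external force presses a dense fluid against a lighter one~\cite{RT}. Buoyancy amplifies a corrugation of the interface and tension opposes it, so that only wavelengths above a cutoff grow. On a closed interface, this competition decides which multipoles break the rotation symmetry.

The RTI of a two-component Bose-Einstein condensate (BEC) was predicted in Refs.~\cite{Sasaki,Gautam} and has since been observed~\cite{Geng}. Waves on flat interfaces have been treated by variational and other approximate methods~\cite{flat}. Kadokura {\it et al.}~\cite{Kadokura} studied a rotationally symmetric state, in which a core of one component is enclosed by a shell of the other. They solved the Bogoliubov-de Gennes (BdG) equations numerically and found that the modes become unstable in order of increasing angular momentum $l$. Their analytic estimate, Lamb's formula for incompressible fluids~\cite{Lamb}, was offered only as a qualitative guide.

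The most complete analytic treatment that we know is that of Svidzinsky and Chui~\cite{SC}. They solved the compressible Thomas-Fermi (TF) hydrodynamics in hypergeometric functions, and added a density-dependent tension through Laplace's boundary condition. That condition was assumed rather than derived. A local tension has also been used for equilibrium shapes~\cite{Schae}. In two dimensions, Goldman and Merlet~\cite{GM} rigorously derived the corresponding weighted surface energy and found regimes with symmetric and with asymmetric minimizers. Such static results do not determine the BdG eigenvalues.

Here we derive the symmetry breaking spectrum from the BdG equations, with no interface model, for arbitrary masses, trap frequencies, and immiscible couplings. One theorem covers the whole range from the onset of the dipole mode to the regime with many unstable multipoles. It confirms the inertia found in Ref.~\cite{SC}, but corrects the restoring force. For example, the capillary shift of the dipole threshold is more than $5/2$ times the value given by the mode analysis of Ref.~\cite{SC}, while Lamb's formula gives no shift at all.

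Section~\ref{s:form} sets up the equations. Section~\ref{s:res} states the theorem and its consequences, Sec.~\ref{s:proof} proves it, and Sec.~\ref{s:conc} summarizes.

\section{Formulation of the problem}
\label{s:form}

Component 1 forms the core and component 2 the shell, in dimension $d=2$ or $3$. The Gross-Pitaevskii (GP) equations are
\begin{equation}
i\e\,\partial_t\psi_j=\Big(-\frac{\e^2}{2m_j}\nabla^2+V_j+g_{jj}|\psi_j|^2+g_{12}|\psi_{\jb}|^2\Big)\psi_j ,
\qquad V_j=\tfrac12m_j\omega_j^2r^2,
\end{equation}
where $\jb$ is the other component, $g_{jj}>0$, and $K=g_{12}/\sqrt{g_{11}g_{22}}>1$. We have written $\e$ for $\hbar$. Multiplying both atom numbers by $N$, and measuring $r$ and $\psi_j$ in units $N^{1/(d+2)}$ times larger, replaces $\e$ by $\e N^{-2/(d+2)}$. The limit of large atom numbers is therefore $\e\to0$.

We define
\begin{equation}
G_j=\sqrt{g_{jj}},\quad \alpha_j=\frac1{2m_jG_j},\quad k_j=\frac{m_j\omega_j^2}{2G_j},\quad q_j=\frac{\mu_j-V_j}{G_j},\quad b=k_2-k_1 .
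\end{equation}
A stationary state $\psi_j=G_j^{-1/2}\Phi_je^{-i\mu_jt/\e}$ obeys
\begin{equation}\label{stat}
\big(-\e^2\alpha_j\nabla^2+\Phi_j^2+K\Phi_{\jb}^2-q_j\big)\Phi_j=0 .
\end{equation}
In place of the atom numbers we use the interface radius $R$ and a parameter $p>0$, writing
\begin{equation}
q_1=p+\delta-k_1(r^2-R^2),\qquad q_2=p-k_2(r^2-R^2).
\end{equation}
The small shift $\delta$ will be fixed by force balance. In the TF limit $\Phi_1^2=q_1$ for $r<R$ and $\Phi_2^2=q_2$ for $R<r<R_2$, where $R_j^2=R^2+p/k_j$. We call these two intervals the bulks. At the interface the pressure is $P=p^2/2$ and the mass densities are $\rho_j=m_jp/G_j$.

The flat interface is the solution of
\begin{equation}\label{wall}
-\alpha_jW_j''+(W_j^2+KW_{\jb}^2-1)W_j=0,\qquad W(-\infty)=(1,0),\quad W(+\infty)=(0,1).
\end{equation}
For $K>1$ there is a positive, energy-minimizing solution that approaches its limits exponentially (Ref.~\cite{ABCP}, applied to $\sqrt{\alpha_j}\,W_j$). Its tension at pressure $P$ is
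\begin{equation}
\sigma=2\e p^{3/2}S,\qquad S=\sum_j\alpha_j\int W_j'^2\,dy .
\end{equation}
The buoyancy $B$, the Bond number $\Bo$, and a geometric parameter $s$ are
\begin{equation}
B=(\rho_2\omega_2^2-\rho_1\omega_1^2)R=2pRb,\qquad \Bo=\frac{BR^2}{\sigma},\qquad s=\frac{k_2R^2}{p}=\frac{R^2}{R_2^2-R^2}.
\end{equation}

We perturb $\Phi_j$ by $(f_j+ih_j)Y_l$, where $Y_l$ is a real spherical or circular harmonic of degree $l\ge1$. With $\Lambda=l(l+d-2)$ and $G={\rm diag}(G_j)$, a mode proportional to $e^{\gamma t}$ satisfies the BdG equations
\begin{equation}\label{BdG}
\e\gamma f=GL_-h,\qquad \e\gamma h=-GL_+f,
\end{equation}
where
\begin{gather}
L_-={\rm diag}(H_j),\qquad
L_+=L_-+2\begin{pmatrix}\Phi_1^2&K\Phi_1\Phi_2\\K\Phi_1\Phi_2&\Phi_2^2\end{pmatrix},\\
H_j=-\e^2\alpha_j\Big(\partial_r^2+\frac{d-1}{r}\partial_r-\frac{\Lambda}{r^2}\Big)+\Phi_j^2+K\Phi_{\jb}^2-q_j .
\end{gather}

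For fixed $b>0$, $q_1$ is positive just outside the shell, so core atoms can tunnel out. We therefore cannot assume that $L_-$ is positive or that a nodeless, exactly stationary state exists. We construct a state that is stationary up to an exponentially small residual, and control the effect of tunneling in Sec.~\ref{s:tunnel}.

The masses and couplings are fixed throughout. All estimates are uniform for $\omega_1$, $\omega_2$, $R$, and $p$ in compact subsets of $(0,\infty)$, so $b$ may depend on $\e$. The letters $c$ and $C$ denote positive constants.

\section{Analytical results}
\label{s:res}

\subsection{Rayleigh-Taylor instability of circular and spherical interfaces}

The squared sound speed in bulk $j$ is $c_j^2=\omega_j^2(R_j^2-r^2)/2$. The regular solutions of the hydrodynamic equation $\nabla\cdot[c_j^2\nabla(\Theta_jY_l)]=\gamma^2\Theta_jY_l$ are~\cite{Stringari,SC}
\begin{equation}
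\Theta_1=r^l\,{}_2F_1\Big(\xi_1^+,\xi_1^-;l+\frac d2;\frac{r^2}{R_1^2}\Big),\qquad
\Theta_2=r^l\,{}_2F_1\Big(\xi_2^+,\xi_2^-;1;1-\frac{r^2}{R_2^2}\Big),
\end{equation}
with $\xi_j^++\xi_j^-=l+d/2$ and $2\xi_j^+\xi_j^-=l+\gamma^2/\omega_j^2$. They define the inertia per unit area,
\begin{equation}
M_l(\gamma)=\sum_j\rho_j\left|\frac{\Theta_j}{\partial_r\Theta_j}\right|_{r=R}.
\end{equation}

\medskip\noindent
{\bf Theorem.} {\it Fix any $n\ge2$, and call a mode unstable if ${\rm Re}\,\gamma\ge\e^n$. For small $\e$ there are a shift $\delta=O(\e)$ and a radial core-shell state $\Phi$, with interface at $R$, that solves Eq.~(\ref{stat}) up to a residual $O(e^{-c/\e})$. There is also a number
\begin{equation}\label{cutoff}
\Lambda_c=\Bo+(1+s)(d-1+3s)+O(|b|+\e)
\end{equation}
such that the following holds for every harmonic $Y_l$ with $l\ge1$.

(i) If $\Lambda\ge\Lambda_c$, Eq.~(\ref{BdG}) has no unstable mode.

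(ii) If $\Lambda\le\Lambda_c-\e^n$, it has exactly one. The eigenvalue $\gamma$ is real and simple, and
\begin{equation}\label{disp}
\gamma^2M_l(\gamma)=\frac{\sigma}{R^2}(\Lambda_c-\Lambda)\,[1+o(1)],
\end{equation}
where $o(1)\to0$ as $\e\to0$, uniformly in $l$.}
\medskip

Apart from the stated errors, the dispersion relation is thus
\begin{equation}\label{main}
\gamma^2M_l(\gamma)=B-\frac{\sigma}{R^2}\Gamma_l,\qquad
\Gamma_l=(l-1)(l+d-1)-(d+2)s-3s^2 .
\end{equation}
Lamb's formula results if one drops the terms in $s$ and replaces $M_l$ by its incompressible value.

\subsection{Thresholds and the fastest mode}

Since $\Bo=(1-k_1/k_2)\,4sPR/\sigma$, the mode $l$ becomes unstable at
\begin{equation}\label{ladder}
1-\frac{m_1\omega_1^2}{m_2\omega_2^2}\sqrt{\frac{g_{22}}{g_{11}}}=\frac{\sigma}{4sPR}\,\Gamma_l+O(\e^2l^2).
\end{equation}
This proves the ordering in $l$ seen in Ref.~\cite{Kadokura} and gives the position of each threshold.

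For $d=3$, with equal masses and traps, Eq.~(30) of Ref.~\cite{SC} is equivalent at first order in $\sigma$ to Eq.~(\ref{ladder}) with $\Gamma_l$ replaced by $(l-1)(l+2)-2s$. The term $-3s(1+s)$ is absent. Its origin is the variation of the local tension, $\sigma(r)\propto q_2^{3/2}$, along the normal to the interface. The force balance derived in Eq.~(\ref{laplace}) below is
\begin{equation}\label{force}
P_1-P_2=\frac{(d-1)\sigma}{r}+\frac{d\sigma}{dr},
\end{equation}
whereas Ref.~\cite{SC} keeps only the curvature term. Applying $-(R^2q_2/\sigma)\,\partial_r\,q_2^{-1}$ to the two terms on the right gives $(d-1)(1+s)$ and $3s(1+s)$, which are the two parts of Eq.~(\ref{cutoff}).

There is an independent check. For the spherical dipole mode, the right side of Eq.~(\ref{ladder}) is $-(5+3s)\sigma/(4PR)$, while the mode analysis of Ref.~\cite{SC} gives $-\sigma/(2PR)$. Reference~\cite{SC} also computes the static energy of a small displaced core, in its Eq.~(51). That energy changes curvature at $-5\sigma/(4PR)$, which agrees with our result as $s\to0$.

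The correction is important for the low modes. In the spherical example of Ref.~\cite{Kadokura}, the atom numbers are equal and $G_2/G_1=1.438$ in our labeling. At $b=0$ the TF profile gives $(5x^{3/2}-3x^{5/2})/2=G_1/(G_1+G_2)$ for $x=R^2/R_2^2$, and hence $s=0.54$. The coefficients $\Gamma_l$ are then as follows.
\begin{center}
\begin{tabular}{lccc}
\hline
 & $l=1$ & $l=2$ & $l=3$\\
\hline
Lamb's formula & $0$ & $4$ & $10$\\
Form given in Ref.~\cite{SC} & $-1.1$ & $2.9$ & $8.9$\\
Equation~(\ref{main}) & $-3.6$ & $0.4$ & $6.4$\\
\hline
\end{tabular}
\end{center}

Without buoyancy ($b=0$), the modes with $\Gamma_l<0$ are unstable, with $\gamma^2\simeq\sigma|\Gamma_l|/[R^2M_l(0)]$. They always include the dipole. For $d=3$ they include the quadrupole when $s>(\sqrt{73}-5)/6$, that is, $R/R_2>0.61$. The relation of Ref.~\cite{SC} would require $R/R_2>0.82$.

For fixed $b>0$, the largest unstable $l$ is $\sqrt{\Bo}+O(1)$. We show below that $M_l\simeq(\rho_1+\rho_2)R/l$ at large $l$. Because Eq.~(\ref{disp}) is uniform in $l$, it may be maximized over $l$. Up to factors $1+o(1)$, the fastest mode has the classical values
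\begin{equation}
l_*=\sqrt{\Bo/3},\qquad \gamma_*^2=\frac{2B^{3/2}}{3\sqrt{3\sigma}\,(\rho_1+\rho_2)} .
\end{equation}
For a spherical trap, $l_*\propto N^{1/5}$ and $\gamma_*\propto N^{1/10}$.

\section{Bogoliubov analysis}
\label{s:proof}

The proof uses the factorization of Lassoued and Mironescu~\cite{LM}, and a reduction to one small eigenvalue of the kind used for scalar transition layers~\cite{DN}. Upper and lower signs refer to $j=1$ and $2$. The symbol $\doteq$ means equality up to $O(e^{-c/\e})$, multiplied by the norms of the functions involved.

\subsection{Core-shell state}
\label{s:state}

Let ${\cal L}_0$ be the linearization of Eq.~(\ref{wall}) about $W$. It is nonnegative because $W$ is a minimizer, its essential spectrum starts at $\min(2,K-1)>0$, and ${\cal L}_0W'=0$. Reversing the sign of one component makes its off-diagonal entries negative. By the Perron-Frobenius theorem, zero is therefore a simple eigenvalue, and ${\cal L}_0\ge c$ on functions orthogonal to $W'$. The inverse on that subspace remains bounded in Sobolev norms with weight $\cosh\kappa y$, if $\kappa>0$ is small. We use these weighted norms for functions of $y$, and write $(\cdot,\cdot)$ for the unweighted inner product.

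Let $\eta_j>0$ be the one-component ground state, which solves $-\e^2\alpha_j\nabla^2\eta_j+(\eta_j^2-q_j)\eta_j=0$. It is known that $\eta_j^2\to\max(q_j,0)$ uniformly~\cite{TF}. On compact subsets of $\{q_j>0\}$, moreover, $\eta_j^2=q_j+O(\e^2)$ together with all derivatives. This follows from the maximum principle, applied to the difference between $\eta_j$ and a high-order truncation of its series in $\e^2$.

Fix a small $w>0$, independent of $\e$. For $|r-R|\le4w$ put
\begin{equation}
Q=\eta_1\eta_2,\qquad \nu=\ln\frac{\eta_1}{\eta_2},\qquad y=\frac1\e\int_R^r\sqrt Q\,dr,\qquad \beta_j=\big[\ln(r^{d-1}\eta_j^2\sqrt Q)\big]',
\end{equation}
where a prime denotes $d/dy$. With $\Phi_j=\eta_jU_j$, Eq.~(\ref{stat}) becomes exactly
\begin{equation}\label{U}
{\cal N}_j(U)\equiv-\alpha_j(U_j''+\beta_jU_j')+\big[e^{\pm\nu}(U_j^2-1)+Ke^{\mp\nu}U_{\jb}^2\big]U_j=0 .
\end{equation}
We extend the coefficients to all $y$ by smoothly freezing them beyond $|r-R|=3w$.

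Let $\zeta=\e(|b|+\e)$ and $\delta=O(\e)$. Since $q_1-q_2=\delta+b(r^2-R^2)$, we have
\begin{equation}\label{coef}
\begin{aligned}
\nu(0)&=\delta/2p+O(\e^2),&\qquad \nu'(0)&=\e Rp^{-3/2}[b+2k_2\nu(0)]+O(\e\zeta),\\
\beta_j(0)&=\beta_*+O(\zeta),& \beta_j'(0)&=\beta_*'+O(\e\zeta).
\end{aligned}
\end{equation}
Here $\beta_*$ and $\beta_*'$ are obtained by replacing both $\eta_j^2$ by $q_2$:
\begin{equation}\label{beta}
\beta_*=\frac{\e(d-1-3s)}{R\sqrt p},\qquad
\beta_*'=-\frac{\e^2}{pR^2}\big[(d-1)(1-s)+3s+9s^2\big].
\end{equation}
For all $y$ we have $\nu=O(w+\e)$, $\nu'=O(\zeta)$, $\nu''=O(\e\zeta)$, and the $k$th derivative of $\beta_j$ is $O(\e^{k+1})$.

At $U=W$ and $\nu=0$, Eq.~(\ref{wall}) gives
\begin{equation}
F_j\equiv\partial_\nu{\cal N}_j=\pm(W_j^2-1-KW_{\jb}^2)W_j=\pm\big[2(W_j^2-1)W_j-\alpha_jW_j''\big].
\end{equation}
Thus $W_j'F_j$ is a total derivative, with integral $1/2$ for each $j$, and
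\begin{equation}\label{one}
(W',F)=1 .
\end{equation}

The norm of ${\cal N}(W)$ is $O(\e)$, and the derivative of ${\cal N}$ at $W$ differs from ${\cal L}_0$ by $O(w+\e)$. The contraction principle then solves ${\cal N}(W+u)=\tau W'$ for a number $\tau$ and a function $u\perp W'$. The solution is continuous in $\delta$, and $u=O(\e)$. On the exponentially localized function $W'$, the coefficients differ from those of ${\cal L}_0$ only by $O(\e(1+|y|))$. Projection on $W'$ therefore gives
\begin{equation}
\tau\,(W',W')=(W',{\cal N}(W))+O(\e^2)=\nu(0)-\beta_*S+O(\zeta).
\end{equation}
The right side changes sign on an interval $|\delta|\le C\e$. We choose $\delta$ so that $\tau=0$. Then $U=W+u$ solves Eq.~(\ref{U}), and
\begin{equation}\label{laplace}
\nu(0)=\beta_*S+O(\zeta).
\end{equation}
Since $P_1-P_2\simeq2p^2\nu(0)$, this is Eq.~(\ref{force}).

The bracket in Eq.~(\ref{U}) for $j=1$ is bounded below by a positive constant for $y\ge y_0$, with $y_0$ fixed. Closeness to $W$ and the maximum principle give $U_1>0$ everywhere and
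\begin{equation}\label{decay}
U_1(y)\le U_1(y_1)\,e^{-c(y-y_1)}\qquad(y\ge y_1\ge y_0).
\end{equation}
The mirror statements hold for $U_2$.

We set $\Phi_j=\eta_jU_j$ for $|r-R|\le2w$. We interpolate $U$ smoothly to $(1,0)$ for $r\le R-3w$ and to $(0,1)$ for $r\ge R+3w$. The residual in Eq.~(\ref{stat}) is $O(e^{-c/\e})$, as claimed.

\subsection{Neutral mode and cutoff}

For $f_j=\eta_jv_j$ we have $(L_+f)_j=\eta_jQ\,[({\cal L}+\Lambda{\cal A})v]_j$ near the interface. Here ${\cal L}$ is the derivative of ${\cal N}$ at $U$, and ${\cal A}={\rm diag}(\e^2\alpha_j/Qr^2)$ is frozen at large $|y|$ like the other coefficients. Differentiating Eq.~(\ref{U}) gives the exact identity
\begin{equation}\label{key}
({\cal L}U')_j=\alpha_j\beta_j'U_j'-\nu'\,\partial_\nu{\cal N}_j(U).
\end{equation}
Its right side is already $O(\zeta)$. For this reason the correction $u$ never has to be computed.

We treat $\Lambda$ as a real parameter with $\e^2\Lambda=O(\zeta)$, and solve $({\cal L}+\Lambda{\cal A})v=0$ with $v=U'+z$ and $z\perp W'$. The part of the equation orthogonal to $W'$ determines $z$, and $z=O(\zeta)$. In the part along $W'$, the terms $(W',({\cal L}-{\cal L}_0)z)$ and $\Lambda(W',{\cal A}z)$ are $O(\e\zeta)$. By Eqs.~(\ref{coef}), (\ref{one}), and (\ref{key}), what remains is
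\begin{equation}
\Lambda\,\frac{\e^2S}{pR^2}=\nu'(0)-\beta_*'S+O(\e\zeta).
\end{equation}
The intermediate value theorem gives a root $\Lambda_c$. Inserting Eqs.~(\ref{coef}), (\ref{beta}), and (\ref{laplace}), we find
\begin{equation}
\Lambda_c=\frac{bR^3}{\e S\sqrt p}+2s(d-1-3s)+(d-1)(1-s)+3s+9s^2+O(|b|+\e).
\end{equation}
The first term equals $\Bo$, and the next four add up to $(1+s)(d-1+3s)$. This proves Eq.~(\ref{cutoff}).

From now on, integrals and the inner product $\langle\cdot,\cdot\rangle$ carry the measure $r^{d-1}dr$. Put $A={\rm diag}(\e^2\alpha_j/r^2)$. Let $Z_j=-(\sqrt p/\e)\eta_jv_j$, cut off smoothly in $w<|r-R|<2w$. This function describes a unit displacement of the interface. It has $\|Z\|=O(\e^{-1/2})$, decays exponentially in $|y|$, and satisfies
\begin{equation}\label{Z}
L_+Z\doteq(\Lambda-\Lambda_c)AZ,\qquad
\langle Z,AZ\rangle=\tfrac12R^{d-3}\sigma\,[1+O(\e)],\qquad
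\langle Z_j,\Phi_j\rangle=\pm\tfrac12pR^{d-1}[1+O(\e)].
\end{equation}

\subsection{Growth rate}

We first suppress tunneling by Dirichlet walls, which confine component 1 to $r<R+2w$ and component 2 to $r>R-2w$. The walls are removed in Sec.~\ref{s:tunnel}. In both subsections we may assume $l\le C/\e$. For larger $l$ the centrifugal and trap terms make $L_\pm$ positive, with or without walls, and there is no instability.

{\it Reduction to a scalar equation.} On its domain $\Phi_j$ is positive and solves Eq.~(\ref{stat}) with an exponentially small relative error. With $D=GL_-G$ and $h_j=\Phi_j\theta_j$, integration by parts gives
\begin{equation}\label{E}
\e^{-2}\langle h,Dh\rangle\doteq E[\theta]\equiv\sum_j\frac{G_j}{2m_j}\int\Phi_j^2|\nabla\theta_j|^2,\qquad
|\nabla\theta|^2\equiv(\partial_r\theta)^2+\frac{\Lambda\theta^2}{r^2}.
\end{equation}
Combining the angular term with the bound $H_j\ge k_jr^2-C$, we obtain $D\ge c\e^2$.

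Equation~(\ref{BdG}) is now equivalent to the eigenvalue problem of the self-adjoint operator $T=D^{1/2}L_+D^{1/2}$, with eigenvalue $-\e^2\gamma^2$. Hence $\gamma^2$ is real, and the number of growing modes equals the number of negative eigenvalues of $L_+$.

For $\langle f,AZ\rangle=0$ we claim that
\begin{equation}\label{coer}
\langle f,L_+f\rangle\ge[1-o(1)]\sum_j\int(\varpi_j+c\e^2)f_j^2 .
\end{equation}
Here $\varpi_j=2\eta_j^2$ on the side occupied by component $j$, at distances greater than $2\sqrt\e$ from the interface, and $\varpi_j=c$ elsewhere.

To prove this, apply the localization formula~\cite{CFKS} with a three-piece partition of unity that varies in $\sqrt\e<|r-R|<2\sqrt\e$. In the two outer pieces the off-diagonal terms are negligible. There the majority component has $H_j+2\Phi_j^2\ge c\e^2+2\Phi_j^2$, and the minority component sees a potential $(K-1)p+O(w)>0$. In the middle piece the form, written in $y$, is that of ${\cal L}_0$ up to an $o(1)$ relative error in the $H^1$ norm, plus a nonnegative centrifugal term. The constraint makes this piece almost orthogonal to $(\alpha_1W_1',\alpha_2W_2')$, so ${\cal L}_0$ is coercive on it. The localization error is $O(\e)$ and is supported where $\varpi_j=c$. This proves Eq.~(\ref{coer}).

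Thus $L_+$ has at most one negative eigenvalue. A growth rate is the value of $\gamma>0$ at which the form $\langle X,L_+X\rangle+\gamma^2I[X]$ is nonnegative and has a null vector, where
\begin{equation}\label{I}
I[X]=\e^2\langle X,D^{-1}X\rangle\doteq\max_\theta\big\{2\langle X,\Phi\theta\rangle-E[\theta]\big\}.
\end{equation}
Write $X=Z+f$ with $\langle f,AZ\rangle=0$. By Eq.~(\ref{Z}), the cross term in $L_+$ is exponentially small. The condition becomes
\begin{equation}\label{scalar}
\gamma^2{\cal M}(\gamma)\doteq(\Lambda_c-\Lambda)\langle Z,AZ\rangle,\qquad
{\cal M}(\gamma)=\min_f\big\{\gamma^{-2}\langle f,L_+f\rangle+I[Z+f]\big\}.
\end{equation}
The function $\gamma^2{\cal M}$ is increasing. Also ${\cal M}$ is bounded below by a power of $\e$, by the Cauchy-Schwarz inequality, because $\langle X,AZ\rangle$ is fixed. For $\Lambda\ge\Lambda_c$, any growth rate is therefore exponentially small. For $\Lambda\le\Lambda_c-\e^n$, we have $\langle Z,L_+Z\rangle<0$, so there is exactly one growing mode. In this case $l\le C\e^{-1/2}$.

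{\it Limit of the inertia.} We show that
\begin{equation}\label{Mlim}
{\cal M}(\gamma)=\tfrac12R^{d-1}M_l(\gamma)[1+o(1)]
\end{equation}
uniformly for $l\le C\e^{-1/2}$ and $0<\gamma^2\le Cl$. The right side has the variational form
\begin{equation}\label{J}
\tfrac12R^{d-1}M_l=\max_\theta J[\theta],\qquad
J=\sum_j\Big\{\pm pR^{d-1}\theta_j(R)-\frac12\int_{{\rm bulk}\,j}\big(c_j^2|\nabla\theta_j|^2+\gamma^2\theta_j^2\big)\Big\}.
\end{equation}
Indeed, the maximizer $\theta_j^*$ is a multiple of $\Theta_j$, since the singular solutions have infinite energy, and $p^2/c_j^2(R)=\rho_j$. By passing to subsequences, it suffices to treat two cases: $l$ is fixed and $\gamma$ converges, or $l\to\infty$.

For the lower bound, insert any $\theta$ in Eq.~(\ref{I}), use Eq.~(\ref{coer}), and minimize pointwise over $f$. This gives
\begin{equation}\label{low}
{\cal M}\ge2\langle Z,\Phi\theta\rangle-E[\theta]-[1+o(1)]\gamma^2\sum_j\int\frac{\Phi_j^2\theta_j^2}{\varpi_j}.
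\end{equation}
For fixed $l$, take $\theta^*$, continued by constants across the interface and beyond $R_2$. Cut it off next to the walls and in $R_2+a<r<R_2+2a$. The ratio $\Phi_j^2/\varpi_j$ tends to $1/2$ on the side occupied by component $j$. It is bounded in the layer of width $4\sqrt\e$ and negligible elsewhere. The right side of Eq.~(\ref{low}) thus tends to $J[\theta^*]-O(a)$, and $a>0$ is arbitrary.

For $l\to\infty$, take instead $\theta_j\propto\pm l^{-1}e^{-l|r-R|/R}$ in bulk $j$, with the same continuation and a cutoff away from $R$. The last term of Eq.~(\ref{low}) is $o(1/l)$, and the interface layer changes the other terms by a relative amount $O(\e l)$. Optimizing the amplitudes gives ${\cal M}\ge[1-o(1)](\rho_1+\rho_2)R^d/2l$.

For the upper bound, let $r_j=R\mp t$ with $\e\le t\le w$. Equation~(\ref{decay}) implies $\Phi_1(r)\le C\Phi_1(\tilde r)e^{-c(r-\tilde r)/t}$ for $r_1\le\tilde r\le r\le R+2w$. Writing $\theta_1(r)-\theta_1(r_1)$ as an integral and applying Young's convolution inequality, we obtain
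\begin{equation}\label{hardy}
\big\|\Phi_1[\theta_1-\theta_1(r_1)]\big\|_{r>r_1}\le Ct\,E[\theta]^{1/2},
\end{equation}
and similarly for component 2. Choose $t=\e^{7/8}$. On the bulk side of $r_j$, $Z$ is then smaller than any power of $\e$, while $\|\Phi\theta\|^2\le CE$. Hence, for every $\theta$,
\begin{equation}\label{trace}
2\langle Z_j,\Phi_j\theta_j\rangle=\pm pR^{d-1}\theta_j(r_j)[1+O(\e)]+O(\e^{3/8})E[\theta]^{1/2}.
\end{equation}

For $l\to\infty$, set $f=0$. The one-dimensional trace inequality on the bulk side of $r_j$ gives
\begin{equation}
E\ge[1-o(1)]\,\tfrac12R^{d-2}l\sum_jc_j^2(R)\,\theta_j(r_j)^2 .
\end{equation}
Since $\e^{3/8}=o(l^{-1/2})$, Eq.~(\ref{trace}) yields $I[Z]\le[1+o(1)](\rho_1+\rho_2)R^d/2l$. The same trial function and trace inequality, applied to $J$, give $M_l=[1+o(1)](\rho_1+\rho_2)R/l$.

For fixed $l$, set $f=\gamma^2\hat f$, where $\hat f_j$ is smooth and compactly supported in the open bulk $j$. An exponentially small multiple of $Z$ restores the constraint. The maximizers in Eq.~(\ref{I}) have bounded $E$, so along a subsequence they converge weakly in $H^1$ locally in the bulks, up to $r=R$. Equation~(\ref{trace}) and lower semicontinuity give
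\begin{equation}\label{up}
\limsup{\cal M}\le\sum_j\Big[2\gamma^2\!\int q_j\hat f_j^2+\max_{\theta_j}\Big\{\pm pR^{d-1}\theta_j(R)+2\gamma^2\!\int\sqrt{q_j}\,\hat f_j\theta_j-\frac12\int c_j^2|\nabla\theta_j|^2\Big\}\Big].
\end{equation}
Hardy's inequality at the edge and the angular term give $\int\theta_j^2\le C\int c_j^2|\nabla\theta_j|^2$. We may therefore let $\sqrt{q_j}\hat f_j\to-\theta_j^*/2$ in $L^2$. By the Euler-Lagrange equation of $J$, the maximum in Eq.~(\ref{up}) is then attained at $\theta^*$, and the right side equals $J[\theta^*]$. This proves Eq.~(\ref{Mlim}).

Exponential trial functions and the trace inequality in Eq.~(\ref{J}) also give $c\le(l+\gamma)M_l(\gamma)\le C$. Since $\sigma\Lambda_c\le C$, the root of Eq.~(\ref{scalar}) lies in the range $\gamma^2\le Cl$ covered by Eq.~(\ref{Mlim}). Equations~(\ref{Z}), (\ref{scalar}), and (\ref{Mlim}) now give Eq.~(\ref{disp}). They also give $\gamma\ge c\e^{(n+1)/2}\gg\e^n$. The theorem thus holds in the presence of the walls.

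\subsection{Effect of tunneling}
\label{s:tunnel}

Let ${\cal B}(f,h)=(GL_-h,-GL_+f)$ be the BdG operator without walls, and let $\lambda=\e\gamma$ be an eigenvalue with ${\rm Re}\,\lambda\ge\e^{n+1}$. The operator ${\cal B}$ is a bounded perturbation of a skew-adjoint one, so ${\rm Re}\,\lambda\le C$. We describe the argument for component 1 outside the interface. Component 2 inside the interface is treated in the same way.

For $R+w/2\le r\le R+3w$, we have $\Phi_1\doteq0$, and the potential in $H_1$ exceeds a constant $E_0>0$. We use the Agmon estimate~\cite{HS} in the following form. Suppose that the real part of the potential minus the energy is at least $c$ on an interval, and that the source is exponentially small there. Then the solution is exponentially small in the interior of the interval, relative to its norm. Let $H^e$ be $H_1$ on $r>R+w$ with a Dirichlet condition.

{\it The eigenvalue is real.} Normalize $(f,h)$ and put $x=\langle h,G^{-1}f\rangle$. By Eq.~(\ref{BdG}), both $\lambda x=\langle h,L_-h\rangle$ and $\lambda x^*=-\langle f,L_+f\rangle$ are real. If $\lambda$ is not real, then neither is $\lambda^2$, and so $x=0$ and $\langle h,L_-h\rangle=0$. Pairing the first BdG equation with $G^{-1}f$ and using the second gives $\|f\|\le C(1+|\lambda|^{-1})\|h\|$. Thus $\|h\|$ is at least a power of $\e$.

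The operator $H^e$ has $O(1/\e)$ eigenfunctions $\varphi$ with eigenvalue ${\cal E}\le E_0/2$. By the Agmon estimate, they are exponentially small for $r\le R+5w/2$. Cutting them off near $R+w$ and pairing with Eq.~(\ref{BdG}) gives
\begin{equation}
(\lambda+iG_1{\cal E})\langle\varphi,f_1+ih_1\rangle\doteq0,\qquad(\lambda-iG_1{\cal E})\langle\varphi,f_1-ih_1\rangle\doteq0 .
\end{equation}
Both prefactors have modulus at least $\e^{n+1}$, so $\langle\varphi,h_1\rangle\doteq0$.

Now split $h_1$ with a partition $\chi^2+\chi_e^2=1$ that varies inside $R+w<r<R+2w$. The exterior piece is almost orthogonal to every $\varphi$, so its energy is at least $c\|\chi_eh_1\|^2$, up to an exponentially small error. The interior piece has energy at least $c\e^2\|\chi h_1\|^2$. By Eq.~(\ref{hardy}) with $t=\e$, its energy also bounds $c\|\chi h_1\|^2_{r>R+w}$. The localization error, which is $O(\e^2)$ and supported in the transition region, is therefore absorbed. It follows that
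\begin{equation}
\langle h,L_-h\rangle\ge c\e^2\|h\|^2-O(e^{-c/\e})>0,
\end{equation}
which is a contradiction. Hence $\lambda$ is real.

{\it The real eigenvalues are those of the walled problem.} Let ${\cal B}_w$ be the walled operator, and let ${\cal B}_e$ be the skew-adjoint exterior operator $(f_1,h_1)\mapsto G_1(H^eh_1,-H^ef_1)$. Consider $\lambda$ with $\e^{n+1}/2\le{\rm Re}\,\lambda\le C$ and $|{\rm Im}\,\lambda|\le c$.

The resolvent of ${\cal B}_e$ is bounded by $1/{\rm Re}\,\lambda$. The equation $({\cal B}_w-\lambda)(f,h)=(e_1,e_2)$ is solved by
\begin{equation}
f=-D^{1/2}(T+\lambda^2)^{-1}\big(\lambda D^{-1/2}e_1+D^{1/2}G^{-1}e_2\big),\qquad h=L_-^{-1}G^{-1}(e_1+\lambda f).
\end{equation}
We have $D\ge c\e^2$ and $T\ge cD^2-C$. The resolvent of ${\cal B}_w$ is therefore bounded by a power of $1/\e$, outside a disk of radius $\e^{n'}$ around its growing eigenvalue, if there is one. Here $n'$ is arbitrary.

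Let $1_{\rm in}+1_{\rm ex}=1$ split component 1 at $R+3w/2$. Take new cutoffs $\chi$ and $\chi_e$ that equal one on fixed neighborhoods of the supports of $1_{\rm in}$ and $1_{\rm ex}$, and vanish near $R+2w$ and $R+w$, respectively. Following Ref.~\cite{HS}, put
\begin{equation}
{\cal R}(\lambda)=\chi({\cal B}_w-\lambda)^{-1}1_{\rm in}+\chi_e({\cal B}_e-\lambda)^{-1}1_{\rm ex}.
\end{equation}
The operator $({\cal B}-\lambda){\cal R}-1$ consists of terms containing $\Phi_1$ in the region where $\Phi_1\doteq0$, and of commutators with the cutoffs. The commutators are supported in the barrier, away from the corresponding sources, and are exponentially small by the Agmon estimate.

Outside the disk, $\lambda$ is thus in the resolvent set of ${\cal B}$, and $({\cal B}-\lambda)^{-1}\doteq{\cal R}$. Integrate around the disk. The exterior term is analytic and drops out, so the spectral projection of ${\cal B}$ is exponentially close to that of ${\cal B}_w$. It therefore has rank one. Thus ${\cal B}$ has exactly one simple eigenvalue in the disk and no other unstable eigenvalue. Taking $n'$ large completes the proof.

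\section{Conclusions}
\label{s:conc}

We have determined the symmetry breaking Bogoliubov modes of a core-shell BEC at large atom numbers. The unstable angular momenta are those with
\begin{equation}
l(l+d-2)<\Bo+(1+s)(d-1+3s),
\end{equation}
up to the error in Eq.~(\ref{cutoff}). Each harmonic in this range has one purely growing mode, whose rate is given by Eq.~(\ref{disp}). The gradient of the interfacial tension lowers the thresholds by an amount comparable to the spacing of the first few. A measurement or calculation of the dipole and quadrupole thresholds would distinguish Eq.~(\ref{ladder}) from the earlier formulas.

The result is asymptotic and linear. It does not resolve growth slower than every power of $\e$, and the case $d=2$ refers to the two-dimensional GP equations. The nonlinear formation of the mushroom patterns found in Ref.~\cite{Kadokura} is not addressed here.

\end{document}
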